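\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Sp{\mathrm{Sp}}

\begin{document}

\title[Compact isotropic curves with constant bending]{Compact isotropic curves with constant bending\\ in the complex quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Musso and Nicolodi proved that a compact isotropic curve with constant bending in the complex quadric $\Q_3$ is, up to a conformal transformation, a branched reparametrization of an isotropic $W$-curve. We give a short, self-contained proof, based on a linear differential equation with constant coefficients and on a single residue. The proof also applies to noncompact curves whose quartic differential has a pole.
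\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $\Q_3$ be the manifold of Lagrangian planes of $\C^4$, a smooth quadric threefold on which $\Sp(2,\C)$ acts by conformal transformations. Its holomorphic null curves, or \emph{isotropic curves}, are the tangent curves of the Legendrian curves of $\CP^3$ (cf.\ \cite{Br}). In \cite{MN}, Musso and Nicolodi attached to a generic isotropic curve a quartic differential $\delta$, a projective structure, and a meromorphic function $\kappa$, the \emph{bending}. They then proved that every compact curve with constant bending factors through one of an explicit family of rational curves, the isotropic $W$-curves \cite[Section 5.2]{MN}. The aim of this note is to simplify the proof of that theorem.

\vskip0.1cm
The proof in \cite{MN}, the only one we know of, builds a moving frame by long explicit formulae and then treats three cases separately, according to a ratio of exponents determined by $\kappa$. For a rational ratio, the curve is compared with a model on a universal covering, and the resulting map is extended across the branch points. An irrational ratio is excluded by means of a foliation of the orbits of a maximal torus and a computation of winding numbers. The values $\kappa=1,-16/9$ need a further local analysis.

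Here the three cases are replaced by one observation. On a small disk with coordinate $t$, the homogeneous coordinates of the Legendrian curve are a basis of solutions of an equation with constant coefficients and characteristic roots $\pm\lambda,\pm\mu$. Hence \emph{every quotient of two solutions is meromorphic on the whole Riemann surface}. In particular, $dt$ extends to a logarithmic differential, which has a nonzero residue. This residue forbids multiple roots and forces $\lambda/\mu$ to be rational. The reparametrization is then a monomial in two quotients of solutions, so that it is globally defined from the outset.

\vskip0.1cm
The ingredients are classical. The study of projective curves through linear differential equations is due to Halphen and Wilczynski (cf.\ \cite{Wi}); for the use of an $\mathfrak{sl}_2$-triple in normalizing frames, see \cite{DZ}. Apart from \cite{MN}, the closest work is that of Hwang and The \cite[Section 2]{HT}, who classify the germs of homogeneous Legendrian curves in $\CP^3$ using the same constant coefficient equation and the ratio of its roots. (Their invariant $\mathcal I$ is $\kappa/16$.) Comparing residues of exact and logarithmic differentials is a standard device in Liouville's theory of elementary integrals (cf.\ \cite{Ro}). Our contribution is to combine these ideas into a direct proof of the global theorem. From \cite{MN} we take the definitions, but no result.

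\vskip0.1cm
\noindent\textit{Description of results}.
Section \ref{s:pre} recalls the Legendrian curve associated with an isotropic curve. Section \ref{s:ode} constructs the invariants of \cite{MN} and expresses them through a fourth order equation (Theorem \ref{thm:ode}). Section \ref{s:cc} contains the theorem of Musso and Nicolodi (Theorem \ref{thm:main}) and its proof.

\section{Preliminaries}\label{s:pre}

\subsection{Isotropic curves}
Let $({\bf e}_1,\dots,{\bf e}_4)$ be the standard basis of $\C^4$ and let $\Sp(2,\C)$ be the group preserving $\omega=dz^1\wedge dz^3+dz^2\wedge dz^4$. Throughout, $S$ is a connected Riemann surface, and a prime denotes the derivative in the local coordinate at hand.

Let $f:S\to\Q_3$ be holomorphic. A \emph{section} of $f$ is a local holomorphic map ${\bf u}$ into $\C^4$ with ${\bf u}(p)\in f(p)$ for all $p$. Since the planes $f(p)$ are Lagrangian,
\[
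\beta({\bf u},{\bf v})=\omega({\bf u},{\bf v}')
\]
defines a symmetric bilinear form on each of them, and ${\bf u}$ lies in its kernel if and only if ${\bf u}'\in f$. Thus $\beta$ vanishes exactly at the critical points of $f$. A nonconstant $f$ is an \emph{isotropic curve} if $\beta$ is everywhere degenerate. As in \cite{MN}, we exclude the \emph{null rays}, for which all the planes $f(p)$ contain a fixed line.

An isotropic curve $f$ is \emph{dominated} by an isotropic curve $\hat f:\hat S\to \Q_3$ if $f=X\cdot \hat f\circ h$ for some $X\in\Sp(2,\C)$ and some holomorphic map $h:S\to\hat S$.

\subsection{The Legendre associate}
Let $f$ be isotropic. Near any point, write $\beta$ as a $2\times2$ matrix and divide it by the highest power of a centered coordinate that divides all its entries. The result has constant rank one. Its kernel defines a holomorphic map $f^\sharp:S\to\CP^3$, the \emph{Legendre associate} of $f$, which is nonconstant because $f$ is not a null ray.

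Let $S_\star$ be the complement of the discrete set of critical points of $f$ and $f^\sharp$. On $S_\star$, a nowhere zero section ${\bf u}$ is a lift of $f^\sharp$ if and only if ${\bf u}'\in f$. For such a lift,
\begin{equation}\label{lift}
f=[{\bf u}\wedge{\bf u}'],\qquad \omega({\bf u},{\bf u}')=\omega({\bf u},{\bf u}'')=0,\qquad \omega({\bf u}',{\bf u}'')\neq0 .
\end{equation}
The last condition holds because $\beta$ has rank one and its kernel is spanned by ${\bf u}$.

\section{The differential equation of an isotropic curve}\label{s:ode}

\subsection{Adapted frames}
The following definitions are those of \cite[Sections 3 and 4.3]{MN}, with the Pfaffian system written in matrix form. Theorem \ref{thm:ode} will show that they are well posed.

\begin{defn}\label{def}
An \emph{adapted frame} is a holomorphic map $A=(A_1,\dots,A_4)$ from an open subset of $S_\star$ to $\Sp(2,\C)$, such that $f=[A_1\wedge A_2]$ and
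\begin{equation}\label{MC}
A^{-1}dA=\begin{pmatrix}
3\rho&\frac34\sigma&\tau&0\\
\theta&\rho&0&\sigma\\
0&0&-3\rho&-\theta\\
0&\theta&-\frac34\sigma&-\rho
\end{pmatrix}
\end{equation}
for some $1$-forms $\theta,\rho,\sigma,\tau$, with $\theta$ nowhere zero. The \emph{quartic differential} of $f$ is $\delta=\tau\theta^3$, and $f$ is of \emph{general type} if $\delta\not\equiv0$. A coordinate $w$ is \emph{projective} if some adapted frame has $\theta=dw$ and $\rho=\sigma=0$.\footnote{The convention of \cite{MN} differs by a constant factor in $w$, which does not affect \eqref{bending}.} If $f$ is of general type and $\delta=Z\,dw^4$ in a projective coordinate, put
\begin{equation}\label{bending}
\mathfrak d(\delta)=\Big(\frac12\frac{Z''}{Z}-\frac9{16}\frac{Z'^2}{Z^2}\Big)dw^2,\qquad \kappa=\frac{\mathfrak d(\delta)^2}{\delta}.
\end{equation}
The function $\kappa$ is the \emph{bending} of $f$.
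\end{defn}

\begin{lemma}\label{l:frame}
On a simply connected chart $(U,z)$ of $S_\star$ there is an adapted frame with $\theta=dz$ and $\rho=0$, unique up to sign. Write $\sigma=b\,dz$ and $\tau=D\,dz$. Then ${\bf u}=A_1$ is a lift of $f^\sharp$, its four components are linearly independent, and
\begin{equation}\label{ode}
{\bf u}''''-\tfrac52(b{\bf u}')'+\big(D+\tfrac9{16}b^2-\tfrac34b''\big){\bf u}=0 .
\end{equation}
\end{lemma}

\begin{proof}
For such a frame, the first, second and fourth columns of \eqref{MC} say that
\begin{equation}\label{frame}
A_1={\bf u},\quad A_2={\bf u}',\quad A_4={\bf u}''-\tfrac34b{\bf u},\quad A_3=-{\bf u}'''+\tfrac74b{\bf u}'+\tfrac34b'{\bf u}.
\end{equation}
In particular, ${\bf u}$ is a lift of $f^\sharp$.

Conversely, define $A$ by \eqref{frame} from any lift ${\bf u}$ and any function $b$. The condition $\omega(A_2,A_4)=1$ reads $\omega({\bf u}',{\bf u}'')=1$. Multiplying ${\bf u}$ by a function $k$ multiplies $\omega({\bf u}',{\bf u}'')$ by $k^2$, so exactly two opposite lifts satisfy it. For these, differentiation gives $\omega({\bf u},{\bf u}''')=-1$ and $\omega({\bf u}',{\bf u}''')=0$, whence
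\begin{gather*}
\omega(A_1,A_2)=\omega(A_1,A_4)=\omega(A_2,A_3)=0,\qquad \omega(A_1,A_3)=1,\\
\omega(A_3,A_4)=\omega({\bf u}'',{\bf u}''')+\tfrac52b .
\end{gather*}
So $A$ is symplectic for exactly one $b$. Three columns of $A^{-1}dA$ are then as in \eqref{MC}. Since $A^{-1}dA$ takes values in $\mathfrak{sp}(2,\C)$, so is the remaining one. It reads $A_3'=DA_1-\frac34bA_4$, which is \eqref{ode}. Finally, $A$ is invertible, so ${\bf u}(U)$ lies in no hyperplane.
\end{proof}

We call this frame the \emph{normal frame} of $z$ and denote its coefficients by $b_z$, $D_z$. They are meromorphic in any chart $z$ of $S$. Indeed, let $\tilde{\bf u}$ be a holomorphic lift of $f^\sharp$ and $k=\omega(\tilde{\bf u}',\tilde{\bf u}'')$. Then ${\bf u}=k^{-1/2}\tilde{\bf u}$ and all its derivatives are $k^{-1/2}$ times meromorphic vectors. Hence $b=-\frac25\omega({\bf u}'',{\bf u}''')$ and $D=\omega(A_3',A_3)$ are meromorphic.

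\begin{lemma}\label{l:change}
For every adapted frame and every coordinate $w$, we have $\tau\theta^3=D_w\,dw^4$. For any two coordinates $z$ and $w$,
\begin{equation}\label{schwarz}
b_w\,dw^2=\big(b_z+2\mathcal S_z(w)\big)dz^2,
\end{equation}
where $\mathcal S_z(w)=L'-\frac12L^2$, with $L=w''/w'$, is the Schwarzian derivative.
\end{lemma}

\begin{proof}
Write the matrix \eqref{MC} as $\theta F+\rho H+\sigma N+\tau E$. The constant matrices $F,H,N,E$ satisfy
\[
[H,F]=-2F,\quad [H,N]=2N,\quad [H,E]=6E,\quad [N,F]=\tfrac14H,\quad [N,E]=0 .
\]
Hence, for functions $x\ne0$ and $y$, the frames $A\,\mathrm{diag}(x^3,x,x^{-3},x^{-1})$ and $A\exp(yN)$ are adapted, with $(\theta,\rho,\sigma,\tau)$ replaced, respectively, by
\[
\big(x^2\theta,\ \rho+\tfrac{dx}{x},\ x^{-2}\sigma,\ x^{-6}\tau\big),\qquad
\big(\theta,\ \rho-\tfrac14y\theta,\ \sigma+dy+2y\rho-\tfrac14y^2\theta,\ \tau\big).
\]
Neither change alters $\tau\theta^3$. The first, with $x^2=dw/\theta$, achieves $\theta=dw$. The second, with $y=4\rho/\theta$, then achieves $\rho=0$. This yields the normal frame of $w$ and proves the first claim.

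If we start from the normal frame of $z$, the first change gives $\rho=\frac12L\,dz$ and $\sigma=b_z\,dz/w'$. The second has $y=2L/w'$ and gives $\sigma=(b_z+2L'-L^2)\,dz/w'$. This is \eqref{schwarz}.
\end{proof}

\subsection{The bending}

\begin{thmx}\label{thm:ode}
The differential $\delta$ is well defined and meromorphic on $S$. If $f$ is of general type, so are $\mathfrak d(\delta)$ and $\kappa$. Near any point of $S_\star$ where $\delta\neq0$ there is a coordinate $t$ with $\delta=dt^4$, and
\[
D_t=1,\qquad \mathfrak d(\delta)=b_t\,dt^2,\qquad \kappa=b_t^2 .
\]
\end{thmx}

\begin{proof}
The first assertion follows from Lemma \ref{l:change}. Take $t=\int\delta^{1/4}$. For any coordinate $z$ we have $(t')^4=D_z$, so \eqref{schwarz} becomes
\begin{equation}\label{general}
b_t\,dt^2=\Big(b_z+\frac12\frac{D_z''}{D_z}-\frac9{16}\frac{D_z'^2}{D_z^2}\Big)dz^2 .
\end{equation}
The right hand side therefore defines a meromorphic quadratic differential on $S$. A coordinate $w$ is projective if and only if $b_w=0$. By \eqref{schwarz}, such coordinates exist near every point of $S_\star$: take a quotient of two independent solutions of $4y''=b_zy$. For $z=w$, the right hand side of \eqref{general} is $\mathfrak d(\delta)$.
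\end{proof}

\section{Isotropic curves with constant bending}\label{s:cc}

\subsection{Isotropic $W$-curves}
Let $q=m/n>1$, where $m$ and $n$ are coprime positive integers. Put $d=\gcd(m+n,m-n)$, which is $2$ if $m+n$ is even and $1$ otherwise. The \emph{isotropic $W$-curve} with parameter $q$ \cite[Section 5.1]{MN} is the rational curve $f_q=[{\mathtt v}_q\wedge{\mathtt w}_q]:\CP^1\to\Q_3$, where
\begin{align*}
{\mathtt v}_q(z)&=(m-n){\bf e}_1-(m+n)z^{2m/d}{\bf e}_3-2i\sqrt{mn}\,z^{(m+n)/d}{\bf e}_4,\\
{\mathtt w}_q(z)&=(m-n){\bf e}_2-2i\sqrt{mn}\,z^{(m+n)/d}{\bf e}_3+(m+n)z^{2n/d}{\bf e}_4 .
\end{align*}
Consider
\begin{equation}\label{uq}
{\bf u}_q(s)=\sqrt n\,\big(e^{-ms}{\bf e}_1+e^{ms}{\bf e}_3\big)+i\sqrt m\,\big(e^{-ns}{\bf e}_2+e^{ns}{\bf e}_4\big).
\end{equation}
Then ${\bf u}_q'+n{\bf u}_q=-\sqrt n\,e^{-ms}{\mathtt v}_q(e^{ds})$ and ${\bf u}_q'+m{\bf u}_q=i\sqrt m\,e^{-ns}{\mathtt w}_q(e^{ds})$, so that
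\begin{equation}\label{Wcurve}
f_q(e^{ds})=[{\bf u}_q(s)\wedge{\bf u}_q'(s)] .
\end{equation}

\subsection{The main theorem}
Following \cite{MN}, a curve with constant bending $\kappa$ is of \emph{regular type} if $\kappa\neq1,-16/9$. In this case, choose $c$ with $c^2=\kappa$ and let
\[
{\bf r}(\kappa)=\{\pm r,\pm r^{-1}\},\qquad r^2=\frac{5c+4\sqrt{c^2-1}}{5c-4\sqrt{c^2-1}} .
\]
Changing the sign of $c$ or of the square root only inverts $r^2$, so this set depends only on $\kappa$.

\begin{thmx}\label{thm:main}
Let $f:S\to\Q_3$ be an isotropic curve of general type with constant bending $\kappa$. Suppose that $S$ is compact, or that $\delta$ has a pole. Then $f$ is of regular type, ${\bf r}(\kappa)$ consists of rational numbers, and $f$ is dominated by $f_q$, where $q$ is the unique element of ${\bf r}(\kappa)$ greater than $1$.
\end{thmx}

For compact $S$, this is the main result of \cite[Section 5]{MN}.\footnote{In the arXiv version, the first conclusion is printed as ``general type''. That condition is already needed to define $\kappa$; the proof given there shows that regular type is meant.}

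\begin{proof}
By Theorem \ref{thm:ode}, there is a coordinate disk $(U,t)$ in $S_\star$ on which $\delta=dt^4$ and $b_t$ is a constant $c$, with $c^2=\kappa$. By Lemma \ref{l:frame}, $f^\sharp$ has a lift ${\bf u}$ on $U$ whose components are a basis of solutions of
\begin{equation}\label{const}
y''''-\tfrac52c\,y''+\big(1+\tfrac9{16}c^2\big)y=0 .
\end{equation}
The characteristic roots are $\pm\lambda,\pm\mu$, where
\begin{equation}\label{roots}
4\lambda^2,\ 4\mu^2=5c\pm4\sqrt{c^2-1},\qquad \lambda^2\mu^2=1+\tfrac9{16}\kappa .
\end{equation}
They are not all zero, since the last two coefficients of \eqref{const} cannot both vanish. Say $\lambda\neq0$.

Let $\mathcal K$ be the field of functions on $U$ that extend meromorphically to $S$. Every solution of \eqref{const} is a linear form in ${\bf u}$, and a quotient of two such forms is a rational function of $f^\sharp$. Since $f^\sharp$ is defined on all of $S$,
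\begin{equation}\label{key}
\textit{the quotient of two nonzero solutions of \eqref{const} belongs to } \mathcal K .
\end{equation}

\vskip0.1cm
\noindent{\bf Step I} (the roots).
By \eqref{key}, $e^{2\lambda t}=e^{\lambda t}/e^{-\lambda t}$ extends to a nonconstant meromorphic function $g$ on $S$. Thus $dt$ extends to the meromorphic $1$-form $\zeta=dg/(2\lambda g)$, and $\delta=\zeta^4$. Under either hypothesis, $g$ has a zero or a pole at some point $p\in S$. Put
\[
R=\operatorname{Res}_p\zeta,\qquad\text{so that}\qquad 2\lambda R=\operatorname{ord}_p g\in\Z\setminus\{0\}.
\]

If \eqref{const} had a multiple characteristic root $\nu$, then $t=te^{\nu t}/e^{\nu t}$ would belong to $\mathcal K$. The form $\zeta$ would be exact, contradicting $R\ne0$. Hence $\mu\neq0$ and $\lambda^2\neq\mu^2$. By \eqref{roots}, this means that $\kappa\neq-16/9$ and $\kappa\neq1$, and we have $\lambda/\mu\in{\bf r}(\kappa)$.

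By \eqref{key}, $e^{2\mu t}$ also extends to $S$, with logarithmic differential $2\mu\zeta$. Hence $2\mu R\in\Z$, and $\lambda/\mu$ is rational. After relabeling the roots, $\lambda/\mu=q=m/n>1$, with $m,n$ coprime and positive.

\vskip0.1cm
\noindent{\bf Step II} (the symplectic transformation).
In the coordinate $s=\mu t/n$,
\[
{\bf u}=\sum_{j=1}^4e^{a_js}\,{\bf v}_j,\qquad (a_1,a_2,a_3,a_4)=(-m,-n,m,n),
\]
for some basis $({\bf v}_1,\dots,{\bf v}_4)$ of $\C^4$. The identity $\omega({\bf u},{\bf u}')=0$ reads
\[
\sum_{j<k}(a_k-a_j)\,\omega({\bf v}_j,{\bf v}_k)\,e^{(a_j+a_k)s}=0 .
\]
The four exponents $\pm m\pm n$ are distinct and nonzero. Therefore $\omega({\bf v}_j,{\bf v}_k)=0$ unless $\{j,k\}$ is $\{1,3\}$ or $\{2,4\}$, and
\[
m\,\omega({\bf v}_1,{\bf v}_3)+n\,\omega({\bf v}_2,{\bf v}_4)=0 .
\]
As $\omega$ is nondegenerate, we may multiply ${\bf u}$ by a constant so that $\omega({\bf v}_1,{\bf v}_3)=n$ and $\omega({\bf v}_2,{\bf v}_4)=-m$. Then
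\[
X=\Big(\frac{{\bf v}_1}{\sqrt n},\ \frac{{\bf v}_2}{i\sqrt m},\ \frac{{\bf v}_3}{\sqrt n},\ \frac{{\bf v}_4}{i\sqrt m}\Big)\in\Sp(2,\C)
\]
and ${\bf u}=X{\bf u}_q(s)$. By \eqref{lift} and \eqref{Wcurve}, $f=X\cdot f_q(e^{ds})$ on $U$.

\vskip0.1cm
\noindent{\bf Step III} (the reparametrization).
By \eqref{key}, $e^{(m+n)s}$ and $e^{(m-n)s}$ belong to $\mathcal K$. Since $d$ is an integer combination of $m+n$ and $m-n$, so does $e^{ds}$. Let $h:S\to\CP^1$ be its extension. The holomorphic maps $f$ and $X\cdot f_q\circ h$ agree on $U$, hence on $S$.
\end{proof}

\begin{ex}
Formula \eqref{uq} makes sense for all real $m>n>0$. It gives $\omega({\bf u}_q,{\bf u}_q')=0$ and $\omega({\bf u}_q',{\bf u}_q'')=2mn(n^2-m^2)$. So $[{\bf u}_q\wedge{\bf u}_q']$ is an isotropic curve on $\C$, and a constant multiple of ${\bf u}_q$ is the first vector of the normal frame of $s$. Comparing \eqref{ode} with ${\bf u}_q''''-(m^2+n^2){\bf u}_q''+m^2n^2{\bf u}_q=0$, we find
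\[
b_s=\tfrac25(m^2+n^2),\qquad D_s=-\tfrac1{100}(9m^2-n^2)(m^2-9n^2).
\]
Thus $\delta\equiv0$ if $q=m/n=3$. For $q\ne3$, \eqref{general} shows that the bending is the constant
\[
\kappa=\frac{b_s^2}{D_s}=-\frac{16(1+q^2)^2}{9q^4-82q^2+9},
\]
as in \cite{MN}. The parameters occurring in Theorem \ref{thm:main} are therefore exactly the rational numbers $q>1$ other than $3$. Irrational values of $q$ show that the hypothesis on $S$ or $\delta$ cannot be dropped.
\end{ex}

\begin{remark}
Although it was not needed above, the equivalence theorem of \cite[Section 4.6]{MN} also follows from Theorem \ref{thm:ode}. Suppose that two curves $f,\hat f$ of general type on $S$ have the same $\delta$ and $\mathfrak d(\delta)$. On a small disk where $\delta=dt^4$, their normal frames satisfy $A^{-1}dA=\hat A^{-1}d\hat A$. So $X=\hat AA^{-1}$ is constant, and $\hat f=X\cdot f$ on $S$ by analytic continuation.
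\end{remark}

\end{document}
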